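\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\renewcommand{\theenumi}{\roman{enumi}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\vc}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\id}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\nc}{ncrk}
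\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gram}{Gram}

\title{Sharp bounds on Hilbert functions of base-point-free subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U\subset\C[x_1,\dots,x_n]_d$ be a base-point-free subspace of codimension $k$. Vill bounded $\codim U^2$ by a cubic polynomial in $k$ when $k\le d-1$. We bound the codimension of every power $U^j$ in the range $k\le d^2/100$. The bound is $jk$ plus an explicit second term. This term is asymptotically sharp for $d\ll k\ll d^2$, and for almost all $k$ with $d\le k\ll d^{3/2}$ one monomial subspace attains the bound for all $j$. For these $k$ we obtain the largest dimension of a face of corank $k$ of the Gram spectrahedron of a non-singular form.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=\C[x_1,\dots,x_n]$ and let $U\subset A_d$ be a subspace. The algebra generated by $U$ is graded by the spaces $U^j\subset A_{jd}$ spanned by products of $j$ elements of $U$. Boij and Conca \cite{bc} asked how small its Hilbert function can be, and showed that in each degree the minimum is attained by a strongly stable subspace. A proper strongly stable subspace has a base-point. Vill \cite{vill} therefore posed the same problem for base-point-free subspaces, as an analogue of the Eisenbud--Green--Harris conjecture \cite{egh}. (A proof of that conjecture has been announced in \cite{oai}. It concerns ideals rather than subalgebras, and we do not use it.)

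The problem is to determine
\[
m_j^0(n,d,k)=\max\{\codim U^j\colon U\subset A_d\text{ base-point-free},\ \codim U=k\}.
\]
Vill's main result \cite[Theorem 8.12]{vill} is
\begin{equation}\label{eq:vill}
m_2^0(n,d,k)\le k^2+\binom{k+2}{3}\qquad\text{for }k\le d-1.
\end{equation}
We treat all powers, and we let $k$ grow quadratically with $d$. Then the answer depends on $n$, through the function
\[
g(n,\rho)=\binom{\rho-1}{2}+(n-3)\binom{\lfloor\rho/2\rfloor}{2}.
\]
Here and below $\binom a2=0$ for $a<2$. The first summand is the genus of a plane curve of degree $\rho$. Our main result is the following.

\begin{thm*}[Theorem \ref{thm:main}]
Let $n\ge3$ and $1\le k\le d^2/100$, and let $\rho\ge0$ be an integer with $2k<(\rho+1)d-5\binom\rho2$. Then every base-point-free subspace $U\subset A_d$ of codimension $k$ satisfies
\[
\codim U^j\le jk+(j-1)\,g(n,\rho)\qquad\text{for all }j\ge1.
\]
If moreover $\rho\ge2$ and $\rho d\le2k$, there is a monomial such $U$ with equality for all $j$.
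\end{thm*}

Thus for almost all $k$ with $d\le k\ll d^{3/2}$ we find the smallest possible Hilbert function, in any number of variables and in all degrees at once. For $d\ll k\ll d^2$ we get, uniformly in $n\ge 3$ and $j$,
\[
m_j^0(n,d,k)=jk+(1+o(1))\,(j-1)\,\frac{(n+1)k^2}{2d^2}.
\]
The quadratic range is optimal up to the constant: for $d$ even and $k=d(d+2)/4$ there is no bound linear in $j$ (Remark \ref{rem:range}). In the range of \eqref{eq:vill}, the first step of our proof already gives $\codim U^j\le jk$ for $d\ge10$, and a bound at least as good as \eqref{eq:vill} for every $d$ (Proposition \ref{prop:first}).

We do not determine the exact value for the remaining $k\le d^2/100$, and the theorem says nothing about larger $k$. In particular, it remains open whether monomial subspaces always suffice.

The proof studies the functionals that vanish on $U^2$. Up to a space of dimension $2k$, they are residues of differentials on a curve, and we count these differentials. Several ingredients have precedents. Recovering a subvariety from a Gorenstein algebra with small Hilbert function is a method from Noether--Lefschetz theory \cite{voisin,otw}; see \cite{bb} for finite schemes. Blekherman \cite{blek} used functionals supported on plane curves to study when $UA_d=A_{2d}$. We also use the non-commutative rank of a matrix space \cite{fr,iqs}, and compressions of sumsets as in \cite{bl}.

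Section \ref{sec:prelim} collects the results we quote. Section \ref{sec:first} treats Gorenstein algebras and the range $k\le d-1$. In Section \ref{sec:curves} we reduce all powers to one space of functionals on $A_{2d}$, and in Section \ref{sec:lift} we lift this space to differentials. Section \ref{sec:count} contains the combinatorics and Section \ref{sec:main} the proof of the main theorem. Section \ref{sec:gram} gives the application to Gram spectrahedra.

\section{Preliminaries}\label{sec:prelim}

Zero sets $\vc(\cdot)$ are taken in $\P^{n-1}$. We need the following special cases of the theorems of Macaulay, Gotzmann and Green.

\begin{thm}[{\cite[Theorems 4.2.10, 4.3.3, 4.2.12]{bh}}]\label{thm:mgg}
Let $I\subset A$ be a homogeneous ideal and $h_i=\dim(A/I)_i$.
\begin{enumerate}
\item If $h_i\le i$, then $h_{i+1}\le h_i$. Hence $h_i\ge\min(i+1,h_{i'})$ for $i\le i'$.
\item If $I$ is generated in degrees at most $i$ and $0<h_{i+1}=h_i\le i$, then $\vc(I)\ne\emptyset$.
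\item Let $h_i<\binom{i+2}2$ and $c=\dim(A/\id{I,l})_i$ for generic $l\in A_1$. Then $c\le i$ and $h_i\ge(i+1)+i+\dots+(i+2-c)$. In particular $h_i\ge\binom{c+1}2$.
\end{enumerate}
\end{thm}

\begin{thm}[Bayer--Stillman, {\cite[Theorem 1.10]{bs}}]\label{thm:bs}
Let $I$ be generated in degree $m$ and $B=A/I$. Suppose that there are $l,l'\in A_1$ such that $l\colon B_m\to B_{m+1}$ and $l'\colon(B/lB)_m\to(B/lB)_{m+1}$ are injective and $(B/\id{l,l'})_m=0$. Then $I$ is $m$-regular.
\end{thm}

Let $F\supseteq\C$ be a field, let $V,V'$ be finite-dimensional $F$-vector spaces, and let $\cH$ be a finite-dimensional $\C$-vector space of $F$-bilinear forms on $V\times V'$. Its \emph{non-commutative rank} is
\[
\nc\cH=\min\{\codim V_1+\codim V_2\colon H(V_1,V_2)=0\text{ for all }H\in\cH\},
\]
where $V_1\subset V$ and $V_2\subset V'$ are $F$-subspaces. For the span of one form this is its rank. A $\nu\times\nu$ matrix $(H_{uv})$ with entries in $\cH$ defines the form $\sum H_{uv}(a_u,b_v)$ on $V^\nu\times (V')^\nu$.

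\begin{thm}[{\cite[Theorem 1]{fr}, \cite[Theorem 1.5]{iqs}}]\label{thm:nc}
For all sufficiently divisible $\nu$, a generic $\nu\times\nu$ matrix with entries in $\cH$ defines a form of rank $\nu\cdot\nc\cH$.
\end{thm}

The cited results give one matrix of this rank, for one $\nu$, with entries in the $F$-span of $\cH$; rectangular matrices are padded with zeros. Block diagonal matrices give all multiples of $\nu$. No larger rank is possible, and since $\C$ is infinite a generic matrix with entries in $\cH$ has this rank too.

The next lemma is classical, see \cite{flanders}.

\begin{lem}\label{lem:kernel}
Let $H_0\in\cH$ have maximal rank $r$. Then $H(a,b)=0$ for all $H\in\cH$, all $a$ in the left kernel of $H_0$ and all $b$ in its right kernel. In particular $\nc\cH\le2r$.
\end{lem}
\begin{proof}
Border a non-zero $r\times r$ minor $\Delta$ of $H_0$ by $a$ and $b$. The resulting minor of $H_0+\eps H$ is $\eps\Delta H(a,b)+O(\eps^2)$, and it vanishes for all $\eps\in\C$.
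\end{proof}

For $\psi\in A_t^*$ and $p\in A_i$ define $p\psi\in A_{t-i}^*$ by $(p\psi)(q)=\psi(pq)$. We say that $p$ \emph{kills} $\psi$ if $p\psi=0$. These forms generate the ideal $\Ann(\psi)$. If $\psi\neq0$, then $G=A/\Ann(\psi)$ is Gorenstein with socle in degree $t$. We write
\[
h_i=h_i(\psi)=\dim G_i,\qquad c_i=c_i(\psi)=\dim(G/lG)_i\quad(l\in A_1\text{ generic}).
\]
Thus $h_i$ is the rank of the form $\psi(pq)$ on $A_i\times A_{t-i}$.

\begin{cor}\label{cor:generic}
Let $L\subset A_{2d}^*$ be a subspace, $\varphi_0\in L$ generic and $i\le d$. Then $\id{\Ann(\varphi_0)_i}^2$ kills every element of $L$.
\end{cor}
\begin{proof}
Put $K=\Ann(\varphi_0)$. By Lemma \ref{lem:kernel}, $L$ vanishes on $K_iK_{2d-i}\supseteq K_i^2A_{2d-2i}$.
\end{proof}

\section{A first upper bound}\label{sec:first}

\begin{lem}\label{lem:gor}
Let $0\ne\psi\in A_t^*$ with $t\ge2d$ and $h_d<\binom{d+2}2$.
\begin{enumerate}
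\item The kernel of $l\colon G_i\to G_{i+1}$ has dimension $c_{t-i}$. Hence $h_i-h_{i-1}=c_i-c_{t+1-i}$.
\item $h_i\le h_d$ for $c_d\le i\le d$.
\item If $\Ann(\psi)_d$ is base-point-free, then $c_i=0$ for $i\ge d+c_d$.
\item Suppose that $m\ge 1$, $c_m=c_{m+1}=e\le m$ and $c_{t-m}=0$. Then $I=\id{\Ann(\psi)_m}$ is $m$-regular, and $\dim(A/I)_i=h_m+e(i-m)$ for $i\ge m$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) This map is dual to $l\colon G_{t-i-1}\to G_{t-i}$.

(ii) By Theorem \ref{thm:mgg} we have $c_d\le d$, and $c_i\ge c_d\ge c_{t+1-i}$ for $c_d\le i\le d$. Now use (i).

(iii) For $i\ge d$ we have $c_{i+1}\le c_i\le d$. If $c_{i+1}=c_i>0$, then $\id{\Ann(\psi)_i,l}$ has a zero by Theorem \ref{thm:mgg}(i),(ii), which is impossible. So $c_i$ decreases strictly until it reaches $0$.

(iv) Let $B=A/I$, so $B_m=G_m$. By (i), $l$ is injective on $B_m$. Since $e\le m$, Theorem \ref{thm:mgg}(iii) gives $(B/\id{l,l'})_m=0$ for generic $l'$. Hence $l'\colon(B/lB)_m\to(B/lB)_{m+1}$ is surjective. Its source has dimension $e$ and its target has dimension at least $c_{m+1}=e$, so it is bijective. By Theorem \ref{thm:bs}, $I$ is $m$-regular. From degree $m$ on, the Hilbert function of $B$ is therefore a polynomial, of degree at most one because $\dim B\le2$. Its values at $m$ and $m+1$ are $h_m$ and $h_m+e$.
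\end{proof}

From now on $U\subset A_d$ is base-point-free of codimension $k\ge1$, and $L\subset A_{2d}^*$ is the space of functionals vanishing on $U^2$. For $\varphi\in L$ the subspace $U$ is isotropic for $\varphi(pq)$, so
\begin{equation}\label{eq:2k}
h_d(\varphi)\le2k.
\end{equation}

\begin{lem}\label{lem:support}
Let $s,r\ge1$ with $2s\le d$ and $2k<\binom{s+r}r$. Assume that $r=2$ or $k\le d-1$. Then there are an ideal $J$, generated in degree $2s$ and killing $L$, and forms $f_1,\dots,f_r\in U$ such that $\dim\vc(J)\le r-1$ and $\vc(J,f_1,\dots,f_r)=\emptyset$.
\end{lem}
\begin{proof}
If $L=0$ take $J=\id{A_{2s}}$. Otherwise let $\varphi_0\in L$ be generic and $J=\id{\Ann(\varphi_0)_s}^2$. This ideal kills $L$ by Corollary \ref{cor:generic}. Under either assumption, \eqref{eq:2k} and Theorem \ref{thm:mgg}(iii) give $c_d(\varphi_0)\le s$. By Lemma \ref{lem:gor}(ii), $h_s(\varphi_0)\le2k<\binom{s+r}r$. A variety of dimension $r$ imposes at least $\binom{s+r}r$ conditions on $A_s$, so $\dim\vc(J)\le r-1$. As $U$ is base-point-free, generic $f_1,\dots,f_r\in U$ will do.
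\end{proof}

Given $f_1,\dots,f_r\in U$, we write $\id f$ for the ideal they generate and put
\[
N_j=A_{jd}/(U^j+\id f_{jd})\qquad(j\ge2).
\]
Multiplication by the $f_i$ makes $\bigoplus_{j\ge1}A_{jd}/U^j$ a graded module over a polynomial ring in $r$ variables. It has $k$ minimal generators in degree $1$ and $\dim N_j$ in degree $j\ge2$. Multiplying by $U$ shows that
\begin{equation}\label{eq:step}
N_j=0\ \text{ and }\ UA_{jd}=A_{(j+1)d}\quad\Longrightarrow\quad N_{j+1}=0.
\end{equation}

\begin{prop}\label{prop:first}
Let $n\ge2$ and $k\le d-1$, and let $r$ satisfy $\binom{\lfloor d/2\rfloor+r}{r}>2k$. Then $\codim U^j\le k\binom{j+r-2}{r-1}$ for all $j\geq 1$. In particular $\codim U^2\le rk$, and $\codim U^j\le jk$ if $d\ge10$.
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:support} with $s=\lfloor d/2\rfloor$. We show that $N_2=0$. Then $UA_d=A_{2d}$, all $N_j$ vanish by \eqref{eq:step}, and the bound follows. For $d\ge10$ we may take $r=2$.

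Let $0\ne\varphi\in N_2^*\subset L$. It is killed by $J$ and the $f_i$, so $\Ann(\varphi)_d$ is base-point-free. From $h_d\le2d-2$ we get $c_d\le1$, and so $c_i=0$ for $i>d$ by Lemma \ref{lem:gor}(iii). Hence $h_d=c_0+\dots+c_d$. If $c_d=0$, put $m=d$. If $c_d=1$, put $m=d-1$. In that case $c_{d-1}=1$, for otherwise $c_1,\dots,c_{d-1}\ge2$ and $h_d\ge2d$. In both cases Lemma \ref{lem:gor}(iv) gives an ideal $I\subset \Ann(\varphi)$ with $\vc(I)\ne\emptyset$ and $\dim(A/I)_d=h_d$. So $\Ann(\varphi)_d=I_d$ has a base-point, a contradiction.
\end{proof}

\begin{rem}
One may take $r=2$ for $k=1$, $r=3$ for $d\ge4$, and $r=4$ for $(d,k)=(3,2)$. So the bound $rk$ never exceeds \eqref{eq:vill}.
\end{rem}

\section{Reducing to curves}\label{sec:curves}

In this section and the next we assume $n\ge3$ and $d\ge10\sqrt k$. Put
\[
s=\lceil2\sqrt k\rceil-1,\qquad\kappa=\tfrac23\sqrt k.
\]
Then
\begin{equation}\label{eq:const}
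2k<\tbinom{s+2}2,\qquad4s+3\kappa\le d,\qquad15\kappa\le d.
\end{equation}
We fix $J,f_1,f_2$ as in Lemma \ref{lem:support} with $r=2$, and we set $X=\vc(J)$. The space $N=N_2^*$ consists of the elements of $L$ killed by $f_1$ and $f_2$.

Since $\dim X\le1$, we can choose coordinates $x,y,z_1,\dots,z_{n-2}$ such that $x$ and $y$ have no common zero on $X$. Let $P=\C[x,y]$ and $F=\C(x,y)$, so that $A\otimes_PF=F[z]$.

Let $Y\subset\P^{n-1}$ be a closed subscheme supported in $X$. The projection $\pi=(x:y)\colon Y\to\P^1$ is finite. We call the rank of $\pi_*\cO_Y$ the \emph{degree} of $Y$; it is $0$ if $Y$ is finite. As $f_1,f_2$ have no common zero on $Y$, every coherent sheaf $\cF$ on $Y$ has an exact Koszul sequence
\begin{equation}\label{eq:koszul}
0\to\cF(-d)\to\cF^2\to\cF(d)\to0.
\end{equation}
Its connecting map $\delta\colon H^0(\cF(d))\to H^1(\cF(-d))$ sends $p$ to the \v Cech class of $p/(f_1f_2)$.

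\begin{prop}\label{prop:curve}
Let $t\ge2d$, and let $0\ne\psi\in A_t^*$ be killed by $J,f_1,f_2$ and satisfy $h_d\le2k$. Then there is $m\le2s+\kappa$ such that $I=\id{\Ann(\psi)_m}$ has the following properties.
\begin{enumerate}
\item $I$ defines a subscheme $Z$ supported in $X$, of degree at most $\kappa$.
\item $\delta$ induces an isomorphism $(A/\id{I,f_1,f_2})_i\cong H^1(\cO_Z(i-2d))$ for $i\ge2d$.
\item These spaces vanish for $i\ge2d+\kappa$.
\end{enumerate}
\end{prop}
\begin{proof}
The space $\Ann(\psi)_d$ is base-point-free, and $c_d\le s$ by Theorem \ref{thm:mgg}(iii). By Lemma \ref{lem:gor}(iii), $c_{t-i}=0$ for $i\le d-s$. Parts (i) and (ii) of that lemma now give
\[
c_0+\dots+c_{2s}=h_{2s}\le h_d\le2k.
\]
Let $\gamma=c_{2s}$. For $i\le2s$ we have $c_i\ge\min(i+1,\gamma)$. Since $2k<\binom{s+2}2$, this forces $\gamma\le s$. It then gives
\[
2k\ge\gamma(2s+1)-\tbinom\gamma2\ge\tfrac32\gamma(s+1)\ge3\gamma\sqrt k,
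\]
so $\gamma\le\kappa$. The sequence $c_i$ is non-increasing from $i=2s$ on. Hence $c_m=c_{m+1}=:e\le\gamma$ for some $m$ with $2s\le m\le2s+\gamma\le d-s$. By Lemma \ref{lem:gor}(iv), $I$ is $m$-regular and $Z$ has degree $e$. Since $J_m\subset I_m$, it is supported in $X$. This proves (i).

By regularity, $H^0(\cO_Z(i))=(A/I)_i$ and $H^1(\cO_Z(i))=0$ for $i\ge m$. As $d\ge m$, (ii) follows from \eqref{eq:koszul} with $\cF=\cO_Z(i-d)$.

The algebra $(A/I)\otimes_PF$ is an $e$-dimensional quotient of $F[z]$, so it has a basis of monomials in $z$ of degrees $b_1,\dots,b_e\le e-1$. They define a map $\bigoplus_u\cO_{\P^1}(-b_u)\to\pi_*\cO_Z$ whose cokernel has finite length. Hence $H^1(\cO_Z(i))=0$ for $i\ge e-2$, which gives (iii).
\end{proof}

\begin{prop}\label{prop:powers}
For all $j\ge1$ we have $\codim U^j\le jk+(j-1)\dim N$.
\end{prop}
\begin{proof}
A polynomial ring in two variables has dimension $i+1$ in degree $i$. It therefore suffices to show that $N_j=0$ for $j\ge3$. We first claim that
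\begin{equation}\label{eq:gen}
UA_{t-d}=A_t\qquad\text{for }t\ge2d+\kappa.
\end{equation}
Suppose that $0\ne\psi\in A_t^*$ is killed by $U$. Then $h_d(\psi)\le k$. Also $A_{t-2d}\psi\subset L$, so $J$ kills $\psi$. By Proposition \ref{prop:curve}(iii), $\psi$ vanishes on $\id{I,f_1,f_2}_t=A_t$, a contradiction.

By \eqref{eq:step} and \eqref{eq:gen} it remains to prove $N_3=0$, and we may assume $N\ne0$. Apply Proposition \ref{prop:curve} to a generic element of $N$. By Corollary \ref{cor:generic}, $I^2$ kills $N$, that is,
\[
I_m^2A_{2d-2m}\subset U^2+\id f_{2d}.
\]
By \eqref{eq:const} we have $3d-2m\ge2d+\kappa$. Multiplying by $U$ and using \eqref{eq:gen}, we get $I_m^2A_{3d-2m}\subset U^3+\id f_{3d}$. Finally, Proposition \ref{prop:curve}(iii) in degrees $3d$ and $3d-m$ gives
\[
A_{3d}=I_mA_{3d-m}+\id f_{3d}=I_m^2A_{3d-2m}+\id f_{3d}.\qedhere
\]
\end{proof}

\section{Lifting functionals}\label{sec:lift}

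Let $Y$ be supported in $X$. For a coherent sheaf $\cG$ on $Y$, let $\cG^\vee$ be the $\cO_Y$-module with $\pi_*\cG^\vee=\mathcal{H}om(\pi_*\cG,\cO_{\P^1}(-2))$, and put $\omega_Y=\cO_Y^\vee$. Serre duality on $\P^1$ gives $H^0(\cG^\vee)=H^1(\cG)^*$. If $\pi_*\cG$ is locally free, it also gives $H^1(\cG^\vee)=H^0(\cG)^*$.

We look at a section $\sigma\in H^0(\omega_Y)$ in two ways. As a map $\pi_*\cO_Y\to\cO_{\P^1}(-2)$, it induces, and is determined by, a $P$-linear map
\[
\sigma\colon A\to P\qquad\text{with}\qquad\sigma(A_i)\subset P_{i-2}.
\]
We extend this map $F$-linearly to $F[z]$. As a functional on $H^1(\cO_Y)$, the section defines
\[
\varphi_\sigma\in A_{2d}^*,\qquad\varphi_\sigma(p)=\sigma(\delta p).
\]
Both constructions are compatible with enlarging $Y$. Let $\Omega$ be the union of the spaces $H^0(\omega_Y)$ over all $Y$ supported in $X$.

We identify $\sigma\in\Omega$ with the symmetric form $\sigma(pq)$ on $F[z]$. For $\sigma\in H^0(\omega_Y)$ this form factors through the algebra $R=(A/I_Y)\otimes_PF$, whose dimension is the degree of $Y$. So we may speak of the rank of $\sigma$, and of $\nc\Lambda$ for a finite-dimensional subspace $\Lambda\subset\Omega$. Put
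\[
\theta(e)=ed-5\binom{e-1}2.
\]
This function is strictly increasing on the integers $0\le e\le d/5$.

\begin{prop}\label{prop:rank}
Let $\Lambda\subset\Omega$ be finite-dimensional with $1\le e:=\nc\Lambda\le d$. If $V\subset A_d$ is a subspace with $\varphi_\sigma(V^2)=0$ for all $\sigma\in\Lambda$, then $2\codim V\ge\theta(e)$.
\end{prop}
\begin{proof}
Choose $Y$ with $\Lambda\subset H^0(\omega_Y)$. Let $R_b\subset R$ be the image of the polynomials of degree at most $b$ in $z$. Let $e_b$ be the non-commutative rank of $\Lambda$ restricted to $R_b\times R$. By Theorem \ref{thm:nc} there is a $\nu\times\nu$ matrix $\sigma=(\sigma_{uv})$ with entries in $\Lambda$ whose form has rank $\nu e_b$ on $R_b^\nu\times R^\nu$ and on $R^\nu\times R_b^\nu$, for all $b$.

Let $\cF$ be the image of $\sigma\colon\cO_Y^\nu\to\omega_Y^\nu$, and let $\cG$ be the image of the transposed matrix. Then $\pi_*\cF$ and $\pi_*\cG$ are vector bundles of rank $\nu e$. The matrix $\sigma$ induces an inclusion $\cF\subset\cG^\vee$ whose cokernel has finite length. Put $\Delta=\nu\binom{e-1}2$.

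Consider the quotient of $R^\nu$ by the left kernel of $\sigma$. The image of $R_b^\nu$ in it has dimension $\nu e_b$. If $e_{b+1}=e_b$, this image is stable under the $z_i$ and hence is the whole quotient. Thus $e_b\ge\min(b+1,e)$. Choose a basis of the quotient among the monomial multiples of the standard basis vectors, in order of increasing degree. Let $b_1,\dots,b_{\nu e}$ be the degrees. Exactly $\nu(e-e_b)$ of them exceed $b$. Therefore
\[
b_i\le e-1\qquad\text{and}\qquad\sum_i\max(b_i-1,0)=\nu\sum_{b\ge1}(e-e_b)\le\Delta.
\]
The basis defines a subsheaf $\bigoplus\cO_{\P^1}(-b_i)\subset\pi_*\cF$ of full rank. Writing $W_\cF$ for the image of $A_d^\nu$ in $H^0(\cF(d))$, we obtain
\[
\dim W_\cF\ge\sum_i(d+1-b_i)\ge\nu ed-\Delta,\qquad h^1(\cF)\le\Delta,\qquad h^1(\cF(d))=0.
\]
The same statements hold for $\cG$. Moreover $\chi(\cG)=-\chi(\cG^\vee)\le-\chi(\cF)\le\Delta$. So $h^0(\cG(d))\le\nu ed+\Delta$, and $W_\cG$ has codimension at most $2\Delta$ in $H^0(\cG(d))$.

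By the \v Cech description of $\delta$, the $\C$-bilinear form $\sum\varphi_{\sigma_{uv}}(p_uq_v)$ on $A_d^\nu$ is induced by the composition
\[
W_\cF\subset H^0(\cG^\vee(d))\xrightarrow{\ \delta\ }H^1(\cG^\vee(-d))=H^0(\cG(d))^*\longrightarrow W_\cG^*.
\]
By \eqref{eq:koszul}, the kernel of $\delta$ has dimension at most $2h^0(\cG^\vee)=2h^1(\cG)\le2\Delta$. The kernel of the last map has dimension at most $2\Delta$. So the form has rank at least $\nu ed-5\Delta=\nu\theta(e)$. It vanishes on $V^\nu\times V^\nu$, hence its rank is at most $2\nu\codim V$.
\end{proof}

\begin{cor}\label{cor:lift}
There is a subspace $\Lambda\subset\Omega$ that $\sigma\mapsto\varphi_\sigma$ maps isomorphically onto $N$. If $\rho\ge0$ satisfies $2k<\theta(\rho+1)$, then $\nc\Lambda\le\rho$.
\end{cor}
\begin{proof}
By \eqref{eq:2k} and Proposition \ref{prop:curve}(i),(ii), every $\varphi\in N$ equals $\varphi_\sigma$ for some $\sigma\in\Omega$ of rank at most $\kappa$. On the other hand, let $\sigma\ne0$ have rank at most $3\kappa\le d/5$. Then $\varphi_\sigma\ne0$, by Proposition \ref{prop:rank} applied to $\C\sigma$ and $V=A_d$. Since rank is subadditive, the lift of rank at most $\kappa$ is unique and depends linearly on $\varphi$. Let $\Lambda$ be the space of these lifts.

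By Lemma \ref{lem:kernel}, $e=\nc\Lambda\le2\kappa\le d/5$. If $e\ge\rho+1$, then Proposition \ref{prop:rank} with $V=U$ gives $2k\ge\theta(e)\ge\theta(\rho+1)$, a contradiction.
\end{proof}

\section{Counting monomials}\label{sec:count}

This section is purely combinatorial. Let $p\ge1$, let $\eps_1,\dots,\eps_p$ be the unit vectors of $\N^p$, where $0\in\N$, and write $|\gamma|=\sum\gamma_i$.

\begin{dfn}
For finite sets $D,E\subset\N^p$ let $S(D,E)$ be the set of all $\gamma\in\N^p$ that cannot be written as $\alpha+\beta$ with $\alpha\notin D$ and $\beta\notin E$. For $S\subset\N^p$ put
\[
\wt S=\sum_{0\ne\gamma\in S}(|\gamma|-1).
\]
We call $D$ \emph{stable} if $\alpha\in D$ and $\alpha_j>0$ imply $\alpha-\eps_j\in D$ and $\alpha-\eps_j+\eps_i\in D$ for all $i<j$.
\end{dfn}

\begin{lem}\label{lem:compress}
Given $D,E$, there are stable sets $D^*,E^*$ with $|D^*|=|D|$, $|E^*|=|E|$ and $\wt S(D,E)\le\wt S(D^*,E^*)$.
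\end{lem}
\begin{proof}
Let $v=\eps_i$, or $v=\eps_j-\eps_i$ with $i<j$. On every line $\ell$ of $\N^p$ in direction $v$, push the points of $D$ and of $E$ as far as possible in direction $-v$. Call the results $D^*$ and $E^*$.

Let $v=\eps_i$ and $\gamma\in S(D,E)$. Whenever $\gamma\in\ell+\ell'$, the $\gamma_i+1$ decompositions of $\gamma$ along these lines show that $|D\cap\ell|+|E\cap\ell'|\ge\gamma_i+1$. Hence $\gamma\in S(D^*,E^*)$.

Let $v=\eps_j-\eps_i$. The lines are now finite, and $|\cdot|$ is constant on each of them. Non-empty sets of $u$ and $u'$ integers have at least $u+u'-1$ sums, with equality for intervals. Each set $(\ell\smallsetminus D^*)+(\ell'\smallsetminus E^*)$ is a terminal segment of its line, and terminal segments are nested. So every line contains at least as many points of $S(D^*,E^*)$ as of $S(D,E)$.

In both cases the weight does not decrease. A step that changes $D$ or $E$ lowers the sum of $\sum_ii\alpha_i$ over all their elements $\alpha$. Hence we reach stable sets after finitely many steps.
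\end{proof}

For stable $E$ let $\mu(E)$ be the number of minimal elements of $\N^p\smallsetminus E$ in the componentwise order. If $\gamma\in S(D,E)\smallsetminus E$, then $\gamma\ge\beta$ for such a minimal element $\beta$, and $\gamma-\beta\in D$. Therefore
\begin{equation}\label{eq:size}
|S(D,E)|\le|E|+|D|\,\mu(E).
\end{equation}
Define $\tau(a,b)=0$ if $ab=0$. Otherwise let $\tau(a,a)=\binom a2$, and $\tau(a,b)=\frac12(a-1)(b-1)$ for $a\ne b$. In all cases $\tau(a,b)\le\binom{\lfloor(a+b)/2\rfloor}2$.

\begin{prop}\label{prop:count}
Let $D,E\subset\N^p$ with $|D|=a$ and $|E|=b$. Then
\[
\wt S(D,E)\le\binom{a+b-1}2+(p-1)\tau(a,b).
\]
\end{prop}
\begin{proof}
We use induction on $p+a+b$ and write $S=S(D,E)$. By Lemma \ref{lem:compress} we may assume that $D$ and $E$ are stable. We have $S\subset S(D\cap E,D\cup E)$, and passing to this pair preserves $a+b$ and does not increase $\tau$. So we may also assume $D\subset E$.

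If $a=0$, then $S=E$. Ordered by degree, its $i$-th element has degree at most $i-1$, so $\wt S\le\binom{b-1}2$. If $p=1$, then $S=\{0,\dots,a+b-1\}$ and equality holds. Now let $a\ge1$ and $p\ge2$.

Let $D_i=\{\alpha\in\N^{p-1}\colon(\alpha,i)\in D\}$ and $D'=\{\alpha\in\N^p\colon\alpha+\eps_p\in D\}$. These sets are stable. Denote their sizes by $a_i$ and $a'=a-a_0$. Define $E_i,E',b_i,b'$ and $S_i$ in the same way, and let $S''=\{\gamma\in\N^p\colon\gamma+2\eps_p\in S\}$. Then
\[
S_0=S(D_0,E_0),\qquad S_1=S(D_0,E_1)\cap S(D_1,E_0),\qquad S''\subset S(D',E').
\]
If $b'=0$, then $S''=\emptyset$ and $S_1\subset D_0$. Hence $\wt S\le\wt S_0+\binom a2$. The claim follows by induction, since $\binom a2\le\tau(a,b)$.

Assume $b'\ge1$. By stability $1\le b_1<b_0$ and $b_0\ge p$. Both $S_1$ and $S''$ contain $0$, so
\begin{equation}\label{eq:split}
\wt S=\wt S_0+(\wt S_1+|S_1|-1)+(\wt S''+2|S''|-1).
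\end{equation}

We first bound $|S_1|$. The minimal elements $\beta$ of $\N^{p-1}\smallsetminus E_0$ with $\beta_i>0$ inject into $\{\alpha\in E_0\colon\alpha_i=0\}$ by $\beta\mapsto\beta-\beta_i\eps_i$. All but $p-1$ of the minimal elements have at least two non-zero coordinates. Summing over $i$ gives
\[
2\mu(E_0)-(p-1)\le(p-1)b_0-(b_0-1),
\]
so $2\mu(E_0)\le(p-1)b_0$. By \eqref{eq:size},
\begin{equation}\label{eq:S1}
|S_1|\le b_0+\tfrac12(p-1)a'b_0.
\end{equation}

Next we bound $|S''|$. By stability, the minimal elements of $\N^p\smallsetminus E'$ lie in $E\smallsetminus E'$. Hence $\mu(E')\le b_0$, and likewise $\mu(D')\le a_0$. Using \eqref{eq:size} in both orders, we get
\begin{equation}\label{eq:S2}
2|S''|\le a'+b'+a'b_0+b'a_0.
\end{equation}

Put $T=\frac12(a_0-1)(b-1)$. At most one of $b_0,b_1$ equals $a_0$, and $\tau(a',b')\le\frac12a'(b'-1)$. Therefore
\begin{equation}\label{eq:tau}
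\tau(a_0,b_0)+\tau(a_0,b_1)\le T,\qquad T+\tfrac12a'b_0+\tau(a',b')\le\tau(a,b).
\end{equation}
Apply the induction hypothesis to $(D_0,E_0)$, $(D_0,E_1)$ and $(D',E')$, and insert \eqref{eq:S1}, \eqref{eq:S2} and \eqref{eq:tau} into \eqref{eq:split}. With the identity
\[
\tbinom{a_0+b_0-1}2+\tbinom{a'+b'-1}2=\tbinom{a+b-1}2-(a_0+b_0)(a'+b')+1
\]
this gives
\[
\wt S-\tbinom{a+b-1}2-(p-1)\tau(a,b)\le\tbinom{a_0+b_1-1}2-T-(b_0-1)(b'-1)-(a_0-1)a'.
\]
The number $u=a_0+b_1-1$ satisfies $u\le b-1$ and $u\le2(b_0-1)$. Hence
\[
\tbinom u2=\tfrac12(a_0-1)u+\tfrac12(b_1-1)u\le T+(b'-1)(b_0-1),
\]
which finishes the proof.
\end{proof}

\section{Determining the maximum}\label{sec:main}

We start with the subspaces that attain the bound. Call the variables $x,y,z_1,\dots,z_{n-2}$ and put $z=z_1$. List the monomials of degree $d$ in $x,y,z$, other than $x^d,y^d,z^d$, by increasing degree in $z$, breaking ties by decreasing degree in $x$. For $k\le\binom{d+2}2-3$, let $U_k\subset A_d$ be spanned by all monomials except the first $k$ of this list. It contains all pure powers, so it is base-point-free.

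\begin{prop}\label{prop:example}
Let $n\ge3$, $2\le\rho\le d$ and $\rho d/2\le k\le\binom{d+2}2-3$. Then for all $j\ge1$
\[
\codim U_k^j\ge jk+(j-1)g(n,\rho).
\]
\end{prop}
\begin{proof}
Call a monomial \emph{reduced} if its degrees in $x$ and in $y$ are less than $d$. Every monomial is uniquely of the form $x^{d\alpha}y^{d\beta}M$ with $M$ reduced, and we call $M$ its reduced part. The monomials of $U_k$ other than $x^d,y^d$ are reduced; we call them \emph{proper}. It suffices to find $k$ reduced monomials of degree $d$ and $g(n,\rho)$ of degree $2d$ that are not the reduced part of any product of monomials of $U_k$. Indeed, each of them then yields $j$, respectively $j-1$, monomials of degree $jd$ outside $U_k^j$.

Let $w=\lfloor\rho/2\rfloor\ge 1$. The list has $\sum_{i<w}(d+1-i)-2\le wd-1$ entries of $z$-degree less than $w$. So every proper monomial in $x,y,z$ has $z$-degree at least $w$. If $\rho$ is odd, at least $\lceil d/2\rceil$ further entries are omitted. In that case proper monomials in $x,y,z$ of $z$-degree $w$ have $x$-degree at most $d/2-w$.

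(a) Let $M$ be one of the $k$ omitted monomials. Proper monomials in $x,y,z$ have $z$-degree at least $\max(1,\deg_zM)$. So a product with reduced part $M$ has at most one proper factor. Its reduced part is then $1$ or that factor, and neither equals $M$.

(b) Let $M=z^ix^ay^b$ be reduced of degree $2d$ with $2\le i\le\rho-1$. There are $\sum(i-1)=\binom{\rho-1}2$ such monomials. A product with reduced part $M$ has at least two proper factors. This forces $\rho=2w+1$, $i=2w$, and exactly two proper factors, both of $z$-degree $w$. Then $a\le d-2w$, whereas $b<d$ gives $a>d-2w$.

(c) Let $M=z_uz^ix^ay^b$ be reduced of degree $2d$ with $2\le u\le n-2$ and $1\le i\le w-1$. There are $(n-3)\binom w2$ such monomials. Again two proper factors are needed. One of them does not involve $z_u$, so it has $z$-degree at least $w>i$, which is impossible.
\end{proof}

\begin{thm}\label{thm:main}
Let $n\ge3$ and $1\le k\le d^2/100$, and let $\rho\ge0$ be an integer with $2k<(\rho+1)d-5\binom\rho2$. Then every base-point-free subspace $U\subset A_d$ of codimension $k$ satisfies
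\[
\codim U^j\le jk+(j-1)\,g(n,\rho)\qquad\text{for all }j\ge1.
\]
If moreover $\rho\ge2$ and $\rho d\le2k$, then $U_k$ attains equality for all $j$.
\end{thm}
\begin{proof}
By Propositions \ref{prop:powers} and \ref{prop:example} it is enough to show $\dim N\le g(n,\rho)$. Let $\Lambda\cong N$ be as in Corollary \ref{cor:lift}. There are $F$-subspaces $V_1,V_2\subset F[z_1,\dots,z_{n-2}]$ with
\[
\codim V_1+\codim V_2\le\rho,\qquad\sigma(V_1V_2)=0\quad\text{for all }\sigma\in\Lambda.
\]
Fix a monomial order that refines the degree. Let $D\subset\N^{n-2}$ be the set of exponents that are not leading exponents of elements of $V_1$, and define $E$ from $V_2$ in the same way. Then $|D|+|E|\le\rho$.

Let $0\ne\sigma\in\Lambda$, and let $z^\gamma$ be the smallest monomial with $\sigma(z^\gamma)\ne0$. Suppose that $\gamma\notin S(D,E)$. Then $z^\gamma$ is the leading term of a product $v_1v_2$ with $v_i\in V_i$, and $0=\sigma(v_1v_2)=\sigma(z^\gamma)$, a contradiction. Hence the $\C$-linear map
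\[
\Lambda\to\bigoplus_{\gamma\in S(D,E)}P_{|\gamma|-2},\qquad\sigma\mapsto(\sigma(z^\gamma))_\gamma
\]
is injective. Its target has dimension $\wt S(D,E)$, which is at most $g(n,\rho)$ by Proposition \ref{prop:count} with $p=n-2$.
\end{proof}

\begin{cor}
Let $n\ge3$ and $j\ge2$.
\begin{enumerate}
\item If $k\le d^2/100$, then $m_j^0(n,d,k)\le jk+(j-1)(n+1)k^2/d^2$.
\item If $k/d\to\infty$ and $k/d^2\to0$, then uniformly in $n$ and $j$
\[
m_j^0(n,d,k)=jk+(1+o(1))(j-1)\frac{(n+1)k^2}{2d^2}.
\]
\item If $K/d\to\infty$ and $K/d^{3/2}\to0$, then for all but $o(K)$ integers $k\le K$
\[
m_j^0(n,d,k)=jk+(j-1)\,g(n,\lfloor2k/d\rfloor).
\]
The exceptional set does not depend on $n$ or $j$.
\end{enumerate}
\end{cor}
\begin{proof}
We have $(\rho+1)d-5\binom\rho2\ge(\rho+1)(d-\frac52\rho)$. Moreover $g(n,\rho)\le(n+1)\rho^2/8$, and the ratio of the two sides tends to $1$ as $\rho\to\infty$, uniformly in $n$.

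For (i) take $\rho=\lfloor5k/(2d)\rfloor\le d/40$ in Theorem \ref{thm:main}. For (ii) take $\rho=\lfloor(2+\eps)k/d\rfloor$ in Theorem \ref{thm:main}, with $\eps>0$ arbitrary, and $\rho=\lfloor2k/d\rfloor$ in Proposition \ref{prop:example}. For (iii), the theorem applies with $\rho=\lfloor2k/d\rfloor$ except for $k<d$ and for $O(\rho^2)$ values of $k$ for each $\rho\le2K/d$. These are $O(d+K^3/d^3)=o(K)$ exceptions.
\end{proof}

\begin{rem}\label{rem:range}
Let $n=3$, let $d$ be even, and let $U=\C[x,y,z^2]_d$. This subspace is base-point-free of codimension $d(d+2)/4$. The space $U^j$ contains no monomial of odd degree in $z$, so $\codim U^j\ge jd(jd+2)/4$. Hence no bound linear in $j$ holds for this codimension. We have not tried to optimize the constant $100$.
\end{rem}

\section{Application to Gram spectrahedra}\label{sec:gram}

Let $f\in\R[x_1,\dots,x_n]_{2d}$ be a sum of squares. Its Gram spectrahedron $\gram(f)$ is the convex set of its positive semidefinite Gram matrices. The matrices in the relative interior of a non-empty face $\Phi$ share the same image $U\subset\R[x_1,\dots,x_n]_d$, and the codimension of $U$ is the \emph{corank} of $\Phi$. Scheiderer \cite{scheiderer} showed that
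\begin{equation}\label{eq:face}
\dim\Phi=\binom{\dim U+1}2-\dim U^2.
\end{equation}
Vill deduced from \eqref{eq:vill} a bound for faces of corank at most $d-1$ \cite[Theorem 9.3]{vill}. In the same way we obtain the following.

\begin{thm}
Let $n,d,k,\rho$ be as in Theorem \ref{thm:main}, and let $f$ be non-singular. Every face $\Phi\subset\gram(f)$ of corank $k$ satisfies
\[
\dim\Phi\le\binom{\dim A_d-k+1}2-\dim A_{2d}+2k+g(n,\rho).
\]
If $\rho\ge2$ and $\rho d\le2k$, equality holds for some non-singular $f$ and some face $\Phi$.
\end{thm}
\begin{proof}
As $f\in U^2$, a complex base-point of $U$ would be a singular point of $f$. So the inequality follows from \eqref{eq:face} and Theorem \ref{thm:main}.

For equality, let $U$ be the real span of the monomials in $U_k$. The sums of the squares of the bases of $U$ form a non-empty open subset of $U^2$. Since $U^2$ is base-point-free, this subset contains a non-singular form $f$ by Bertini's theorem. Then $f$ has a Gram matrix with image $U$. The face containing this matrix in its relative interior attains the bound.
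\end{proof}

\end{document}
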